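\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[theorem]

\newcommand{\N}{\mathbb N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\lead}{\rightsquigarrow}
\newcommand{\minor}{\preccurlyeq}
\newcommand{\notminor}{\not\preccurlyeq}

\title{Ubiquity of out-trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every tree is ubiquitous as a topological minor, and Gut, Krill and Reich asked which out-trees are ubiquitous.
We characterise the locally finite out-trees that are ubiquitous as subdigraphs, and those with finitely many ends that are ubiquitous as butterfly minors.
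In particular, the theorem for trees fails for an out-tree with two ends.
We also show that every locally finite out-tree is half-integrally ubiquitous as a butterfly minor.
\end{abstract}

\maketitle

\section{Introduction}

A graph or digraph $H$ is \emph{ubiquitous} with respect to a containment relation if every host that contains $n$ disjoint copies of $H$ for every $n\in\N$ contains infinitely many disjoint copies of $H$.
Halin~\cite{halin65} proved that the ray is ubiquitous as a subgraph, and Andreae~\cite{andreae02} conjectured that every connected locally finite graph is ubiquitous as a minor.
Extending results of Halin~\cite{halin75} for maximum degree three and of Andreae~\cite{andreae79} for locally finite trees, Bowler, Elbracht, Erde, Gollin, Heuer, Pitz and Teegen~\cite{trees} showed:

\begin{theorem}\label{thm:undirected}
Every tree is ubiquitous as a topological minor.
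\end{theorem}
\noindent
Locally finite trees are also ubiquitous as minors~\cite{andreae13}, whereas the comb is not ubiquitous as a subgraph~\cite{andreae02}.

For digraphs, research has concentrated on oriented rays~\cite{zuther97,gkr} and oriented double rays~\cite{gkr2,hhubi}.
An \emph{out-tree} is a rooted tree whose edges are oriented away from the root.
Gut, Krill and Reich~\cite[Problem~1.4]{gkr} asked which out-trees are ubiquitous for a fitting notion of ubiquity.
They work with the subdigraph relation and suggest butterfly minors as an alternative.
We study their problem for both relations.

An \emph{end} of an out-tree $T$ is a ray starting at its root.
We call an end \emph{wide} if above each of its vertices $T$ contains a subdivision of every finite binary out-tree, and \emph{narrow} otherwise.
Our main result is the following.

\begin{theorem}\label{thm:main}
A locally finite out-tree with finitely many ends is ubiquitous as a butterfly minor if and only if its ends are all wide or all narrow.
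\end{theorem}
\noindent
Our counterexamples contain arbitrarily many disjoint subdivisions of the given out-tree.
So Theorem~\ref{thm:undirected} has no directed analogue, for topological minors or for butterfly minors.
For an example of maximum degree three, take two out-rays with a common root and, for every $n\in\N$, join the $n$-th vertex after the root on one of them to the root of a new binary out-tree of height $n$.

The obstruction disappears once every vertex may be used twice, whatever the number of ends:

\begin{theorem}\label{thm:half}
Let $T$ be a locally finite out-tree. If a digraph $D$ contains $n$ disjoint butterfly models of $T$ for every $n\in\N$, then it contains infinitely many butterfly models of $T$ such that no vertex lies in three of them.
\end{theorem}

For the subdigraph relation we solve the problem for all locally finite out-trees.
A \emph{branch vertex} is a vertex of out-degree at least two.

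\begin{theorem}\label{thm:subdigraph}
A locally finite out-tree is ubiquitous as a subdigraph if and only if it has finitely many branch vertices or contains two disjoint copies of itself.
\end{theorem}

Two parts of the problem remain open.
We do not treat vertices of infinite degree, and we do not characterise ubiquity as a butterfly minor for out-trees with countably infinitely many ends.
(A locally finite out-tree with uncountably many ends has the infinite binary out-tree as a butterfly minor, and is therefore ubiquitous as a butterfly minor.)

The main idea for Theorem~\ref{thm:main} comes from Reich's grid theorem for digraphs~\cite{reich}, whose proof builds on Kurkofka, Melcher and Pitz~\cite{kmp}.
One regards each ray of a disjoint family as a vertex of an auxiliary digraph, asks whether this digraph has an infinite strong component, an out-ray or an in-ray, and gives up some rays in order to route between the others.
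For equivalent rays, all three outcomes yield a grid.
Our rays need not be equivalent.
The first two outcomes still yield the infinite binary out-tree, but an in-ray only yields a one-way grid in which every vertex reaches finitely many of the rays.
This is enough to build narrow ends but not wide ones, which explains the dichotomy.

A similar case distinction is used for double rays by Hamann and Heuer~\cite{hhubi}, and our use of well-quasi-ordering follows~\cite{andreae13,trees}.
The idea that one ray can block the paths needed by almost all further copies appears in Carmesin's disconnected counterexample to Andreae's conjecture~\cite{carmesin}.

After fixing notation in Section~\ref{sec:prelim}, we treat infinite strong components and out-rays of the auxiliary digraph in Section~\ref{sec:out} and in-rays in Section~\ref{sec:in}.
In Section~\ref{sec:subfamilies} we select rays that do not block each other.
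Section~\ref{sec:existence} contains the proofs of Theorems~\ref{thm:main} and~\ref{thm:half}, and Section~\ref{sec:copies} that of Theorem~\ref{thm:subdigraph}.

\section{Preliminaries}\label{sec:prelim}

Our notation follows~\cite{diestel}.
Paths are directed, and \emph{ray} means out-ray.
The \emph{branch} $S_v$ of an out-tree $S$ consists of $v$ and its descendants.
A \emph{side branch} of a path or ray $P\subseteq S$ is a branch $S_v$ such that $v\notin P$ is a child of a vertex of $P$.
We write $B_n$ for the full binary out-tree of height $n$, $B_\infty$ for the infinite one, and $\cT$ for the set of finite out-trees.

A \emph{model} of an out-tree $S$ in a digraph $D$ is an out-tree in $D$ that is partitioned into out-trees, its \emph{branch sets}, whose contraction yields $S$.
We write $S\minor D$ if there is a model, and call $S$ a \emph{minor} of $D$.
For out-trees $S$ this is the butterfly minor relation as defined in~\cite{reich}.
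Every finite out-tree is a minor of some $B_n$, and every locally finite out-tree is a minor of $B_\infty$.
As $B_\infty$ contains infinitely many disjoint copies of itself, we may assume $B_\infty\notminor D$ whenever we look for infinitely many disjoint models.

The \emph{rank} of an out-tree $S$ is the supremum of all $n$ with $B_n\minor S$.
We use two simple facts.
\begin{itemize}
\item[(R1)] If a path or ray starts at the root of $S$ and all its side branches have rank at most $s$, then $S$ has rank at most $s+1$.
\item[(R2)] If $S$ is finite, then the vertices $v$ for which $S_v$ has the same rank as $S$ form a path starting at the root, whose side branches have smaller rank.
\end{itemize}
Both hold because an out-tree has rank at least $n+1$ if and only if it has two disjoint branches of rank at least $n$.

By Nash-Williams' theorem~\cite{nw}, out-trees are well-quasi-ordered by $\minor$.
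Hence every ray in a locally finite out-tree has a \emph{recurrent} tail, that is, a tail each of whose side branches is a minor of infinitely many of its side branches.
An \emph{ideal} of a quasi-order is a non-empty down-closed set in which any two elements have an upper bound.
In a well-quasi-order, every down-closed set is a finite union of ideals.

A ray $R$ \emph{leads to} a ray $R'$, written $R\lead R'$, if for every finite set $X$ there is a possibly trivial path from $R$ to $R'$ in $D-X$.
This is Zuther's preorder~\cite{zuther98}, and rays that lead to each other are \emph{equivalent}.
Rays that meet infinitely often are equivalent.
A ray $R$ lies \emph{between} $Q$ and $Q'$ if $Q\lead R\lead Q'$.
Our auxiliary digraph on a set of disjoint rays is the one given by the relation $\lead$.
Disjoint rays $Q_0,Q_1,\dots$ form a \emph{descending chain} if $Q_j\lead Q_i$ holds exactly for $j\ge i$, and an \emph{ascending chain} if it holds exactly for $j\le i$.
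By Ramsey's theorem, every infinite sequence of disjoint, pairwise inequivalent rays has an infinite subsequence that is a descending chain, an ascending chain or an antichain.

A \emph{tip} of a finite out-tree $M$ on a ray $Q$ is a vertex $x$ with $xQ\cap M=\{x\}$.

\begin{lemma}\label{lem:sprout}
Let $\cW$ be a finite set of disjoint rays, and let $Q\ne Q'$ be rays in $\cW$ with $Q\lead Q'$.
Let $M$ be a finite out-tree with a tip $x$ on $Q$.
Then there is a $Q$--$Q'$ path $O$, starting in a vertex $y$ after $x$, such that $M\cup xQy\cup O$ is an out-tree with the endvertices of $O$ as tips on $Q$ and $Q'$, and $O$ avoids all rays of $\cW$ that are not between $Q$ and $Q'$.
\end{lemma}
\begin{proof}
Choose a finite set $X$ that contains $M$ and the initial segments of $Q$ and $Q'$ up to their last vertices in $M$, and that meets all paths from $R$ to $R'$ whenever $R,R'\in\cW$ and $R\not\lead R'$.
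Every $Q$--$Q'$ path in $D-X$ has the stated properties.
\end{proof}

We refer to this step as \emph{sprouting} from $Q$ to $Q'$.
It preserves all tips on rays of $\cW$ that are not between $Q$ and $Q'$.
Deleting finitely many vertices and passing to tails does not affect $\lead$, so constructions by sprouting can be made to avoid any given finite set.

Let $S\in\cT$.
An \emph{$S$-twig} at a ray $R$ is a finite out-tree whose root lies on $R$ and has exactly one child, such that the branch at this child has $S$ as a minor.
Let $\cW$ be a finite set of disjoint rays with $R\in\cW$, and let $Z\subseteq\cT$.
We say that $R$ \emph{supplies $Z$ outside $\cW$} if for every $S\in Z$ and every finite set $X$ there is an $S$-twig at $R$ that avoids $X$ and meets $\bigcup\cW$ only in its root.

\section{Infinite strong components and out-rays}\label{sec:out}

We first rule out two of the three outcomes.
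The next lemma also follows from~\cite[Theorem~3.1]{zuther98} and the grid theorem, but a direct proof is short.

\begin{lemma}\label{lem:ascending}
If $D$ contains an infinite ascending chain $Q_0,Q_1,\dots$, then $B_\infty\minor D$.
\end{lemma}
\begin{proof}
Start with a vertex of $Q_0$.
Suppose we have a finite model of $B_n$ in which the branch sets of the leaves contain tips on $Q_{a_1},\dots,Q_{a_r}$, one each, where $a_1<\dots<a_r=N$.
For $j=r,\dots,1$ in turn, sprout from $Q_{a_j}$ to $Q_{N+2j-1}$ and from there to $Q_{N+2j}$.
This destroys no tip that is still needed.
Extending each of the $2r$ new tips by an edge of its ray gives a model of $B_{n+1}$ of the same kind.
The union of these models is a model of $B_\infty$.
\end{proof}

We need two known results on equivalent rays.
The \emph{bidirected quarter-grid} consists of disjoint rays $R_1,R_2,\dots$ and, for each $n$, infinitely many disjoint edges from $R_n$ to $R_{n+1}$ and from $R_{n+1}$ to $R_n$, arranged in a grid pattern.

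\begin{theorem}\label{thm:known}
Let $R$ be a ray in a digraph $D$.
\begin{enumerate}
\item \cite[Theorem~3.1]{hhdeg} If $R$ is equivalent to $n$ disjoint rays for every $n\in\N$, then it is equivalent to infinitely many disjoint rays.
\item \cite{reich,hhgrid} If $R$ is equivalent to infinitely many disjoint rays, then $D$ contains a subdivision of the bidirected quarter-grid.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:thin}
If $B_\infty\notminor D$, then for every ray $R$ the sets of disjoint rays equivalent to $R$ have bounded finite size.
\end{lemma}
\begin{proof}
Otherwise $D$ contains a subdivided bidirected quarter-grid by Theorem~\ref{thm:known}.
Delete from it the subdivided edges from $R_{n+1}$ to $R_n$ for all $n$.
In the remaining digraph the rays $R_n$ form an ascending chain, contradicting Lemma~\ref{lem:ascending}.
\end{proof}

\section{In-rays}\label{sec:in}

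Next we determine what can be built along a descending chain.
In both lemmas, $\cW$ is a finite set of disjoint rays that are disjoint from the chain and do not lie between two of its rays.

\begin{lemma}\label{lem:routers}
If $Q_0,\dots,Q_{s+1}$ is a descending chain, then $Q_{s+1}$ supplies the finite out-trees of rank at most $s$ outside $\cW\cup\{Q_{s+1}\}$.
\end{lemma}
\begin{proof}
We show by induction on $j\le s$ that, from a tip on $Q_j$, we can grow a model of any $S\in\cT$ of rank at most $j$, using only subpaths of $Q_0,\dots,Q_j$ and sprouts between them.
Consider the vertices of the path given by (R2) in order.
For each side branch at the current vertex, sprout from $Q_j$ to $Q_{j-1}$ and grow this side branch from the new tip by induction.
This preserves a tip on $Q_j$.
Then advance this tip by an edge of $Q_j$ to begin the branch set of the next vertex.

To obtain an $S$-twig, sprout from $Q_{s+1}$ to $Q_s$ and grow $S$ from there.
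The root of the twig is the first vertex of the path from $Q_{s+1}$ to $Q_s$.
By Lemma~\ref{lem:sprout}, all its other vertices avoid $Q_{s+1}$ and $\bigcup\cW$.
\end{proof}

\begin{lemma}\label{lem:trunk}
Let $F\in\cT$ have $f$ vertices, let $Q_0,\dots,Q_{f-1}$ be a descending chain, and let $X$ be a finite set.
Then there is a finite model of $F$ that avoids $X\cup\bigcup\cW$ and whose $f$ branch sets contain tips on the $f$ rays of the chain, one each.
\end{lemma}
\begin{proof}
Number the vertices of $F$ by $0,\dots,f-1$ so that every branch is an interval with its root as largest element.
Start with a vertex of $Q_{f-1}$ and add the vertices of $F$ in depth-first order, taking children in increasing order.
To add a child $i$ of $j$, sprout from $Q_j$ to $Q_i$.
The numbers strictly between $i$ and $j$ belong to branches of later children of $j$, so no tip is destroyed.
\end{proof}

\section{Suitable subfamilies}\label{sec:subfamilies}

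A ray may lose its supply when other rays have to be avoided.
In this section we control which rays can cause this.
For a set $L$ of leaves of $S\in\cT$, let $S[L]$ be the union of the paths from the root to $L$.

\begin{lemma}\label{lem:colour}
For every ideal $\cI$ of $(\cT,\minor)$ there is $k\in\N$ with the following property.
For all $S\in\cI$ and $N\in\N$ there is $S'\in\cI$ such that, for every colouring of the leaves of $S'$ with $N$ colours, some set $L$ of leaves has at most $k$ colours and satisfies $S\minor S'[L]$.
If $\cI=\cT$, we can take $k=1$.
\end{lemma}

For the proof, recall that words over a quasi-order $\Sigma$ are ordered by letting $w\le w'$ if $w$ arises from $w'$ by deleting and decreasing letters.

\begin{theorem}[{\cite{kp}; see~\cite[Theorem~4.11]{ideal}}]\label{thm:words}
If $\Sigma$ is a well-quasi-order, then every down-closed set of words over $\Sigma$ is a finite union of products $C_1\cdots C_r$. Here each $C_j$ is either the set of all words over a down-closed set $\Delta\subseteq\Sigma$, or the set of words of length at most one over an ideal of $\Sigma$.
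\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:colour}]
First let $\cI=\cT$, choose $n$ with $S\minor B_n$, and colour the leaves of $S':=B_{Nn}$.
For a vertex $v$ and a colour $c$, let $a_c(v)$ be $0$ if no leaf of $S'_v$ has colour $c$.
Otherwise let it be one more than the rank of the union of the paths from $v$ to these leaves.
If $v$ has children $v',v''$, then $a_c(v)\ge\max\{a_c(v'),a_c(v'')\}$, with strict inequality if these two numbers are equal and positive.
So $\sum_c a_c(v)$ exceeds the smaller of the corresponding sums at $v'$ and $v''$.
At the root the sum is therefore greater than $Nn$, and some colour spans an out-tree of rank at least $n$.

In every other ideal the ranks are at most some $s$, and we use induction on $s$.
Let $\Sigma$ consist of the finite out-trees of rank less than $s$ and a letter $\bullet$ incomparable with them.
A word $w$ over $\Sigma$ defines an out-tree $t(w)$ as follows.
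Start with the root as current vertex.
The letter $\bullet$ gives the current vertex a new child, which becomes current, and any other letter is attached as a branch at a new child of the current vertex.
Then $w\le w'$ implies $t(w)\minor t(w')$, and by (R2) every element of $\cI$ has the form $t(w)$.

Apply Theorem~\ref{thm:words} to $\{w:t(w)\in\cI\}$, and write each $\Delta$ that occurs as a finite union of ideals.
Each ideal of $\Sigma$ other than $\{\bullet\}$ has a constant by induction.
Let $k-1$ be the sum of these constants over all occurrences of ideals in all products.

Let $S=t(w)$ with $w\in C_1\cdots C_r$.
By enlarging $w$ within this product, we may assume that each of its $r$ factors is a single letter or has the form $(x_1\cdots x_p)^\ell$, where $x_i$ lies in the $i$-th ideal of the corresponding set $\Delta$.
Obtain $w'$ by replacing every letter $x\ne\bullet$ with the out-tree $x'$ that the induction hypothesis provides for $N$ colours, and every exponent $\ell$ with $2^{Np}\ell$.
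Then $S':=t(w')$ lies in $\cI$.

Given a colouring, select in each occurrence of a letter $x'$ a set of leaves as in the induction hypothesis.
In each periodic factor, some $\ell$ periods yield the same sequence of colour sets, and we keep the selected leaves of this factor only in these periods.
Finally add one leaf of the branch at the last current vertex.
The resulting set $L$ has at most $k$ colours, and $S\minor S'[L]$.
\end{proof}

For the rest of this section, let $D$ be countable with $B_\infty\notminor D$.
Given a set $\cR$ of disjoint rays, a \emph{stream} is an infinite sequence of paths such that every vertex lies on only finitely many of them, and every ray of $\cR$ meets either almost all or only finitely many of them.
In the former case the stream \emph{hits} the ray.
Any two rays hit by one stream are comparable under $\lead$.

\begin{lemma}\label{lem:streams}
For every $Z\subseteq\cT$ there is a number $k(Z)$, with $k(\cT)=1$, such that the following holds.
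If $R$ supplies $Z$ outside a finite set $\cW\subseteq\cR$, then there are $k(Z)$ streams, whose paths start on $R$ and otherwise avoid $\bigcup\cW$, such that $R$ supplies $Z$ outside $\cW\cup\cW'$ for every finite set $\cW'\subseteq\cR$ of rays hit by none of them.
\end{lemma}
\begin{proof}
Supply passes to minors, and the down-closure of $Z$ is a finite union of ideals.
So we may assume that $Z$ is an ideal.
Let $k$ be its constant from Lemma~\ref{lem:colour}, and let $S_1\minor S_2\minor\cdots$ be cofinal in $Z$.
Enumerate $V(D)$ and $\cR$.

Given $n$, let $S'$ be provided by Lemma~\ref{lem:colour} for $S_n$ and $2^n$ colours.
Take an $S'$-twig at $R$ that avoids the first $n$ vertices of $D$ and meets $\bigcup\cW$ only in its root.
For each leaf of $S'$, consider the path from the root of the twig to the branch set of this leaf.
Colour the leaf by the set of those among the first $n$ rays of $\cR$ that this path meets.
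The paths to the leaves in $L$ form an $S_n$-twig $M_n$.
Choosing one path for each colour in $L$, we obtain paths $O_n^1,\dots,O_n^k\subseteq M_n$ such that each of the first $n$ rays that meets $M_n$ meets one of them.

By a diagonal argument, there is an infinite set of indices $n$ along which all $k$ sequences $(O_n^j)_n$ are streams.
If none of them hits a ray of $\cW'$, then $M_n$ avoids $\bigcup\cW'$ for almost all these $n$.
\end{proof}

\begin{lemma}\label{lem:finite}
If $R$ supplies $\cT$ outside a finite set $\cW\subseteq\cR$, then there is a finite set $\Phi\subseteq\cR$ such that $R$ supplies $\cT$ outside $\cW\cup\cW'$ for every finite $\cW'\subseteq\cR\setminus\Phi$.
\end{lemma}
\begin{proof}
Take the stream given by Lemma~\ref{lem:streams}, and let $\cH$ be the set of rays in $\cR\setminus\cW$ that it hits.
These are pairwise comparable, and by Lemma~\ref{lem:thin} each ray is equivalent to only finitely many of them.
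Let $\Phi$ consist of those rays in $\cH$ to which only finitely many rays of $\cH$ lead.
Then $\Phi$ contains no infinite descending chain, and by Lemma~\ref{lem:ascending} no infinite ascending chain.
So $\Phi$ is finite.

Let $\cW'\subseteq\cR\setminus(\Phi\cup\cW)$ be finite.
If $\cW'\cap\cH$ is empty, we are done by the choice of the stream.
Otherwise pick $Q\in\cW'\cap\cH$ that leads to all rays in $\cW'\cap\cH$.
Infinitely many rays of $\cH$ lead to $Q$.
Given $s$, choose among them a descending chain $Q_0,\dots,Q_s$ of rays equivalent to neither $Q$ nor $R$.
No ray of $\cW'\cap\cH$ leads to any $Q_i$, and no $Q_i$ leads to $R$.

Hence almost all paths of the stream meet $Q_s,\dots,Q_0$ in this order, and meet no ray of $\cW\cup\cW'$ between their first vertex and $Q_0$.
So $Q_0,\dots,Q_s,R$ is a descending chain even after deleting all rays of $\cW\cup\cW'$ other than $R$.
Applying Lemma~\ref{lem:routers} in this subdigraph, for every $s$, completes the proof.
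\end{proof}

Now fix a locally finite out-tree $T$ with exactly $m\ge1$ ends.
Choose disjoint recurrent tails $P_1,\dots,P_m$ of its ends that avoid the root, with first vertices $p_1,\dots,p_m$, such that $T_{p_i}$ has finite rank if the $i$-th end is narrow.
The side branches of $P_i$ are finite, and we let $Z_i$ be the set of their minors.
If the $i$-th end is narrow, the ranks in $Z_i$ are bounded.
If it is wide, then $Z_i=\cT$ by (R1).
Let $F$ be the finite out-tree obtained from $T$ by deleting all proper descendants of $p_1,\dots,p_m$.

A \emph{frame} consists of a finite model of $F$ and $m$ rays, the $i$-th of which starts in the branch set of $p_i$ and is otherwise disjoint from the rest.
We fix a tail of the $i$-th ray and call it the \emph{$i$-th spine}.
A set of frames with disjoint spines is \emph{independent} if, for every $i$, each $i$-th spine supplies $Z_i$ outside every finite set of spines of these frames that contains it.

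\begin{lemma}\label{lem:assembly}
If $D$ contains an infinite independent set of disjoint frames, then it contains infinitely many disjoint models of $T$.
\end{lemma}
\begin{proof}
We interleave two kinds of steps.
In the first, we select a new frame that avoids the finitely many twigs chosen so far.
In the second, we choose a twig at a spine of a selected frame.
This twig avoids all earlier twigs, meets the selected frames only in its root, and is rooted after all earlier twigs at that spine.
We can arrange that infinitely many frames are selected, and that the $i$-th spine of each receives an $S$-twig for every side branch $S$ of $P_i$, in their order along $P_i$.
Each selected frame with its twigs then contains a model of $T$.
\end{proof}

\begin{lemma}\label{lem:bundles}
Suppose that $D$ contains arbitrarily many disjoint models of $T$.
Then there are independent sets $\cK_1,\cK_2,\dots$ of disjoint frames with $|\cK_n|=n$ such that
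\begin{enumerate}
\item all spines are disjoint, and spines from different sets $\cK_n$ are inequivalent;
\item each frame $K\in\cK_n$ is a union of at most $|F|$ paths and rays;
\item each $K\in\cK_n$ meets frames from earlier sets only in their spines, and no path in $K$ meets two incomparable spines from earlier sets.
\end{enumerate}
If all ends of $T$ are wide, then some infinite independent set consists of frames from distinct sets $\cK_n$.
\end{lemma}
\begin{proof}
In a model of $T$, the paths from the root to the branch sets of the vertices of $F\cup P_1\cup\dots\cup P_m$ form a frame satisfying (2).
As $P_i$ is recurrent, the $i$-th spine supplies $Z_i$ by twigs within the model that meet the frame only in their roots.
So disjoint models yield an independent set of disjoint frames.

To construct $\cK_n$, start with a sufficiently large such set.
Discard the frames with a spine equivalent to an earlier spine; by Lemma~\ref{lem:thin} their number is bounded.
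Condition (3) only requires the frames to avoid a certain finite set, so we discard boundedly many more.
Keep $n$ frames, and replace their spines by tails that avoid the earlier spines.

Now assume that all ends are wide, and let $\cR$ be the set of all spines.
Call a finite set $\cC$ of frames \emph{extendable} if there are sets $\cL_n\subseteq\cK_n\setminus\cC$ of unbounded size such that every $\cC\cup\cL_n$ is independent.
The empty set is extendable.
It suffices to show that every extendable set $\cC$ has an extendable enlargement by one frame from an arbitrarily late set $\cK_n$.

Fix a late set $\cL:=\cL_n$ with $|\cL|>m$, and let $\cW$ be the set of spines of $\cC\cup\cL$.
Let $\cW'$ be the set of spines of $\cL_{n'}$ for some $n'>n$.
If $n'$ is large, then by Lemma~\ref{lem:finite} every ray of $\cW$ supplies $\cT$ outside $\cW\cup\cW'$.

Let $R\in\cW'$, and apply Lemma~\ref{lem:streams} to $R$ and the spines of $\cC\cup\cL_{n'}$.
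If the stream hits no spine of $\cL$, then $R$ supplies $\cT$ outside $\cW\cup\cW'$.
Otherwise some spine $\varphi(R)$ of $\cL$ is the first spine of $\cL$ on infinitely many paths of the stream.
We can follow such a path to $\varphi(R)$, continue along $\varphi(R)$, and then use a twig at $\varphi(R)$ further out.
This shows that $R$ supplies $\cT$ outside $(\cW\cup\cW')\setminus\{\varphi(R)\}$.

As $|\cL|>m$, for each $K'\in\cL_{n'}$ there is $K\in\cL$ that has none of the rays $\varphi(R)$ as a spine, where $R$ ranges over the spines of $K'$.
By the pigeonhole principle, one frame $K$ serves for arbitrarily large subsets of the sets $\cL_{n'}$.
These subsets witness that $\cC\cup\{K\}$ is extendable.
\end{proof}

\section{The existence of disjoint models}\label{sec:existence}

We are ready to prove the positive half of Theorem~\ref{thm:main}.
Finite out-trees are clearly ubiquitous, so we keep the notation $T$, $F$, $P_i$, $p_i$, $Z_i$ from above.

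\begin{lemma}\label{lem:positive}
If the ends of $T$ are all wide or all narrow, then $T$ is ubiquitous as a butterfly minor.
\end{lemma}
\begin{proof}
Let $D$ contain arbitrarily many disjoint models of $T$.
We may assume that $D$ is countable and that $B_\infty\notminor D$.
Choose frames $K_1,K_2,\dots$ from distinct sets $\cK_n$ of Lemma~\ref{lem:bundles}, in increasing order, so that they form an independent set if the ends are wide.
By Ramsey's theorem and Lemma~\ref{lem:ascending}, we may assume that for each $i$ their $i$-th spines form a descending chain or an antichain.
In both of the following cases we find frames as in Lemma~\ref{lem:assembly}.

\smallskip\noindent\textbf{For some $i$, the $i$-th spines form a descending chain $Q_0,Q_1,\dots$.}
If the ends are wide, let $J:=\N$.
If they are narrow, let $s$ bound the ranks in $Z_1,\dots,Z_m$ and let $J$ be the set of all $j\ge0$ with $j\equiv s+1\pmod{s+2}$.
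Every $Q_j$ with $j\in J$ supplies each of $Z_1,\dots,Z_m$ outside every finite subset of $\{Q_{j'}:j'\in J\}$ containing it.
For wide ends this is independence, and for narrow ends it is Lemma~\ref{lem:routers} applied to $Q_{j-s-1},\dots,Q_j$.

Split $J$ into consecutive blocks of size $|F|$, and apply Lemma~\ref{lem:trunk} to the blocks in turn.
Each block yields a model of $F$, which becomes a frame when we add the tails starting at the tips in the branch sets of $p_1,\dots,p_m$.
The earlier frames consist of finitely many vertices and tails of rays with smaller indices, so the new frame can be made to avoid them.
The resulting frames are disjoint and form an independent set.

\smallskip\noindent\textbf{For every $i$, the $i$-th spines form an antichain.}
Let $\cR$ be the set of spines of $K_1,K_2,\dots$.
Apply Lemma~\ref{lem:streams} to each spine of $K_a$, with $\cW$ the set of spines of $K_a$.
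This gives $k:=\sum_i k(Z_i)$ streams.
Say that $K_a$ \emph{objects to} $K_b\ne K_a$ if one of these streams hits a spine of $K_b$, or if $b<a$ and $K_a$ meets $K_b$.

Each stream hits at most one $i$-th spine for every $i$.
By (2) and (3) of Lemma~\ref{lem:bundles}, $K_a$ meets at most $m|F|$ earlier frames.
So each frame objects to at most $c:=m(k+|F|)$ others, and among any $2c+2$ frames there are two neither of which objects to the other.
By Ramsey's theorem there is an infinite set of frames without objections.
These frames are disjoint, and they form an independent set by Lemma~\ref{lem:streams}.
\end{proof}

For the negative half, partition $\N=\{1,2,\dots\}$ into consecutive \emph{intervals} of sizes $1,2,3,\dots$.
Let $\beta(x)$ be the number of integers in the intervals before the one containing $x$.

\begin{lemma}\label{lem:negative}
If $T$ has a wide end and a narrow end, then some digraph contains arbitrarily many disjoint subdivisions of $T$ but not infinitely many disjoint models of $T$.
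\end{lemma}
\begin{proof}
Assume that the first end is wide and the $m$-th is narrow.
Let $u$ be the number of wide ends and $s$ the rank of $T_{p_m}$.
Take disjoint copies $T^x$ of $T$ for $x\in\N$, and let $P^x$ and $Q^x$ be the copies of $P_1$ and $P_m$ in $T^x$.
Enumerate as $e_1,e_2,\dots$ all edges that join some $P^x$ to one of its side branches.
For each $e_t=vw$, with $v\in P^x$ say, subdivide the $t$-th edge of $Q^y$ by a new vertex $z_t^y$ for every $y\le\beta(x)$, and replace $e_t$ with the path
\[
v\,z_t^{\beta(x)}\,z_t^{\beta(x)-1}\cdots z_t^1\,w .
\]
Call the resulting digraph $D$, and keep the name $Q^y$ for the subdivided ray.
Each $T^x$ has become a subdivision of $T$, and those with indices in a common interval are disjoint.

We split $D$ into parts.
Let $N_y$ consist of $Q^y$ and its side branches in $T^y$, let $E$ be the union of the side branches of all $P^x$ in $T^x$, and let $C_x$ be the rest of $T^x$.
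Then $C_x$ is an out-tree with $m-1$ ends, of which $u-1$ are wide.
The only edges between different parts go
\begin{itemize}
\item from $C_x$ to the first vertex of $Q^x$,
\item from $P^x$ to $Q^{\beta(x)}$, or to $E$ if $\beta(x)=0$,
\item from $Q^y$ to $Q^{y-1}$ for $y>1$, and from $Q^1$ to $E$.
\end{itemize}
Hence every ray of $D$ has a tail in some $C_x$ or some $Q^y$, and every out-tree in $D$ meets at most one $C_x$.

\begin{claim}
Every model $M$ of $T$ in $D$ contains a tail of some $Q^y$ and meets $E$.
\end{claim}
\begin{proof}
The ends of $T$ yield $m$ disjoint rays in $M$.
At most $m-1$ of them have a tail in $C_x$, which gives the first assertion.

An out-tree in $D-E$ with root on $Q^y$ meets $Q^y$ in a path or ray starting at its root.
Each side branch of this path or ray lies in a side branch of $Q^y$ in $N_y$, or has its root on $Q^{y-1}$.
By (R1) and induction on $y$, the out-tree has rank at most $s+y$.
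In the same way, every out-tree in $D-E$ with root on $P^x$ has finite rank.

Suppose that $M$ avoids $E$.
Along each of the $u$ rays of $M$ that come from wide ends, all branches of $M$ have infinite rank.
So none of these rays has a tail in some $Q^y$ or $P^x$.
Since no edge leaves the branch of $C_x$ at $p_i$ for $1<i<m$, they have tails in distinct wide ends of $C_x$.
But there are only $u-1$ of those.
\end{proof}

Suppose that $D$ contains infinitely many disjoint models of $T$.
By the claim, they contain tails of distinct rays $Q^y$.
Fix one model and such a ray $Q^y$.
Only finitely many of the other models meet $Q^y$, so some model $M$ avoids $Q^y$ and contains a tail of a ray $Q^z$ with $\beta(z)\ge y$.
The root of $M$ reaches $Q^z$, so it lies in $C_x$ or $N_x$ for some $x\ge z$.
As $x>\beta(x)\ge y$, every path from this root to $E$ meets $Q^y$.
Thus $M$ avoids $E$, contradicting the claim.
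\end{proof}

Lemmas~\ref{lem:positive} and~\ref{lem:negative} together prove Theorem~\ref{thm:main}.
We turn to arbitrary locally finite out-trees.

\begin{proof}[Proof of Theorem~\ref{thm:half}]
We may assume that $B_\infty\notminor D$.
Let $S$ be a branch of $T$, and call a vertex of $S$ \emph{good} if a recurrent ray starts in it.
Every end of $S$ contains a good vertex.
So by K\H{o}nig's lemma only finitely many vertices have no good proper ancestor in $S$.
Define the \emph{core} of $S$ to consist of these vertices and one recurrent ray from each good one among them.
All other vertices of $S$ lie in side branches of these rays.

For a model $M$ of $S$, let $M^\circ$ be the union of the paths from its root to the branch sets of the vertices of the core.
Then $M^\circ$ consists of a finite out-tree and one ray $R$ for each chosen recurrent ray $P$.
For each side branch $S'$ of $P$, recurrence gives infinitely many disjoint models of $S'$ in $M-M^\circ$ whose roots are children of distinct vertices of $R$.

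We build partial models of $T$ in steps, so that finitely many of them exist at any time and each consists of finitely many vertices and rays.
We ensure that rays in different partial models are inequivalent and that no vertex lies in three partial models.
Then the set $Y$ of vertices lying in two of them is finite at any time.
Call a model \emph{admissible} if it avoids $Y$ and contains no ray equivalent to one used so far.
By Lemma~\ref{lem:thin}, every sufficiently large set of disjoint models contains an admissible one.

There are two kinds of steps.
In the first, we choose an admissible model $M$ of $T$ and start a new partial model with $M^\circ$.
In the second, we consider a ray $R$ of some $M^\circ$ added earlier, and the first side branch $S'$ of the corresponding ray $P$ that has not yet been treated.
Among the models of $S'$ found above we choose an admissible one $M'$, attached to $R$ after all earlier ones.
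We add $(M')^\circ$ and its attaching edge to the partial model containing $M^\circ$.

Both steps preserve our requirements.
Schedule them so that the first kind occurs infinitely often and every side branch that arises is treated.
Every vertex of $T$ lies in a core that is reached after finitely many steps, so each partial model grows into a model of $T$.
\end{proof}

\section{The existence of disjoint copies}\label{sec:copies}

It remains to prove Theorem~\ref{thm:subdigraph}.
An out-tree that contains two disjoint copies of itself contains infinitely many, and so is ubiquitous.
The next lemma extends~\cite[Theorem~3.2]{gkr} from one ray to several, by the same adaptation of Halin's argument.
We use~\cite[Lemma~3.3]{gkr}: if a digraph contains arbitrarily many disjoint copies of $H$ and $F\subseteq H$ is finite, then there is a collection of copies of $H$, containing arbitrarily many disjoint ones, in which the copy of $F$ in each member avoids all other members.

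\begin{lemma}
Every locally finite out-tree $T$ with finitely many branch vertices is ubiquitous as a subdigraph.
\end{lemma}
\begin{proof}
Write $T$ as a finite out-tree $F$ with $m$ disjoint rays starting in leaves of $F$.
Take a collection of copies of $T$ as above, and let $D'$ be the union of the $m$ rays of all members.
The first vertices of these rays have in-degree $0$ in $D'$, and no other vertex of a copy of $F$ lies in $D'$.
So it suffices to find infinitely many members and disjoint rays in $D'$ starting in all their first vertices.

Suppose we have such rays $R_1,\dots,R_r$ for finitely many members, with fixed initial segments $R_jx_j$.
Take more than $2r^2$ disjoint members that avoid these segments.
As long as some unmarked $R_j$ meets fewer than $r$ of the remaining members, mark it and discard the members it meets.
For each unmarked $R_j$, let $z_j$ be the first vertex by which it has met $r$ remaining members.
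Some remaining member $H$ avoids all the paths $x_jR_jz_j$.

On each ray $Q$ of a remaining member that meets these paths, choose a vertex $y_Q$ after all intersections.
Consider the finite union of the paths $x_jR_jz_j$ and $Qy_Q$, and let $r'\le r$ be the number of unmarked rays.
A set of fewer than $r'$ vertices misses some $x_jR_jz_j$ and one of the paths $Qy_Q$ meeting it.
So by Menger's theorem this union contains $r'$ disjoint paths from the vertices $x_j$ to the vertices $y_Q$.

Reroute the unmarked rays along these paths and the tails $y_QQ$.
Then add the rays of $H$, and fix longer initial segments of all rays.
In the limit we obtain the required rays.
\end{proof}

The following lemma completes the proof of Theorem~\ref{thm:subdigraph}.
As in~\cite{gkr}, the counterexamples arise from disjoint copies by identifying vertices.

\begin{lemma}
Let $T$ be a locally finite out-tree with infinitely many branch vertices that does not contain two disjoint copies of itself.
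Then $T$ is not ubiquitous as a subdigraph.
\end{lemma}
\begin{proof}
Let $P$ be the set of vertices $v$ such that $T_v$ contains a copy of $T$.
This set is closed under taking ancestors and has no two incomparable elements.
If some embedding of $T$ into itself moves the root, then its powers move the root arbitrarily far.
So either $P$ consists of the root alone, or it forms a ray $p_0p_1\dots$.

In the latter case let $d_i$ be the out-degree of $p_i$.
Every embedding of $T$ into itself maps $P$ into $P$.
Thus it maps each $p_i$ to $p_{i+k}$ for some $k\ge0$, and $d_i\le d_{i+k}$ for all $i$.
Moreover, $P$ contains infinitely many branch vertices, since otherwise $T$ would embed into a ray.

Take disjoint copies $T^x$ of $T$ for $x\in\N$.
By a \emph{pair} we mean $(x,y)$ with $x<y$ in different intervals, as defined before Lemma~\ref{lem:negative}.
In both cases below we make identifications that keep the copies within each interval disjoint.
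We then assign an index to every copy of $T$ in the resulting digraph $D$, so that two copies meet if their indices are equal or form a pair.
Then $D$ contains arbitrarily many but not infinitely many disjoint copies of $T$.

\smallskip\noindent\textbf{The set $P$ consists of the root, or $(d_i)$ is bounded.}
We first find an infinite set $Y$ of pairwise incomparable vertices such that every copy of $T$ in $T$ contains almost all of $Y$.
If $P$ consists of the root, then every embedding of $T$ into itself preserves the finite levels of $T$ and is therefore surjective.
By K\H{o}nig's lemma some ray contains infinitely many branch vertices, and we let $Y$ consist of the roots of its side branches.
If $(d_i)$ is bounded, then an embedding with shift $k$ satisfies $d_i=d_{i+k}$ for almost all $i$.
So its image contains all children of almost all $p_i$, and we let $Y$ consist of the roots of the side branches of $P$.

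Partition $Y$ into infinite sets $Y_{xy}$, one for each pair.
For every $v\in Y_{xy}$ identify the branches $T^x_v$ and $T^y_v$.
No edge of $D$ leaves any $T^x$, so every copy of $T$ in $D$ lies in some $T^x$, and we take $x$ as its index.
Two copies with the same index meet by assumption, and two copies whose indices form a pair $(x,y)$ share a vertex of $Y_{xy}$.

\smallskip\noindent\textbf{The sequence $(d_i)$ is unbounded.}
Fix $k\ge1$ with $d_i\le d_{i+k}$ for all $i$.
Then $\delta(n):=\max\{d_{n+1},\dots,d_{n+k}\}$ tends to infinity.
Let $(x_t,y_t)_{t\in\N}$ list every pair infinitely often.
Choose integers $0=i_0<j_1<i_1<j_2<i_2<\cdots$ such that $i_t>j_t+k$ and
\[
\delta(n)>\delta(j_t)\quad\text{for all }n\ge i_t-i_{t-1}.
\]
Write $P^x=p^x_0p^x_1\dots$ for the copy of $P$ in $T^x$.
For each $t$ identify $p^{x_t}_{i_t}$ and $p^{y_t}_{j_t}$ to a vertex $z_t$.

Let $g$ be an embedding of $T$ into $D$.
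No edge leaves a side branch of $P^x$ in $T^x$, and these side branches contain no copy of $T$.
So the ray $R:=g(P)$ lies in $\bigcup_xP^x$, and it passes from one $P^x$ to another only at vertices $z_t$.
Let $R$ start in $p^x_a$.

Suppose that $i_{t-1}\ge a$, and that $R$ enters $z_t=g(p_n)$ along $P^{x_t}$ and leaves it along $P^{y_t}$.
No vertex $p^{x_t}_i$ with $i_{t-1}<i<i_t$ has been identified, and $R$ does not start in such a vertex.
Hence $n\ge i_t-i_{t-1}$.
The next $k$ vertices of $R$ are $p^{y_t}_{j_t+1},\dots,p^{y_t}_{j_t+k}$, which have not been identified either.
Comparing out-degrees gives $\delta(n)\le\delta(j_t)$, a contradiction.

So with finitely many exceptions $R$ only passes to rays with smaller superscripts.
Therefore it contains a tail of some $P^x$, and we take $x$ as the index of $g(T)$.
Two copies with the same index share a ray, and two copies whose indices form a pair share infinitely many of the vertices $z_t$.
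\end{proof}

\end{document}
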